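\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}^{(k)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pE}{p_{\mathrm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\comp}{comp}

\begin{document}
\title{Expectation thresholds in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 2$, $\Delta\ge1$ and $\alpha>0$, and let $F$ be any $n$-vertex $k$-uniform hypergraph with maximum degree at most $\Delta$ and no isolated vertices. We prove that adding random edges with probability $C\pE(F)$ to an $n$-vertex $k$-uniform hypergraph of minimum vertex degree $\alpha n^{k-1}$ creates a copy of $F$ with high probability, where $\pE(F)$ is the expectation threshold of $F$ and $C=C(k,\Delta,\alpha)$. Thus the logarithmic factor in the Kahn--Kalai bound is not needed in the randomly perturbed model. As a special case we determine, for small $\alpha$ and every fixed hypergraph $J$, the order of the number of random edges needed for a $J$-factor. For $k\ge3$ this was known only for special $J$.
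\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spanning subgraphs and random graphs}
A basic problem on the random graph $\mathbb G(n,p)$ is to find the values of $p$ for which it contains a given graph $F$ \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to one. The natural lower bound is the \emph{expectation threshold} $\pE(F)$, the least $p$ at which every subgraph of $F$ has at least one copy in expectation. Kahn and Kalai~\cite{KK} conjectured that the true threshold is $O(\pE(F)\log n)$. For graphs of bounded degree this follows from a theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} (see Tran~\cite{Tran}), and a proof for all graphs was recently announced in~\cite{OAI}. Perfect matchings and Hamiltonian cycles show that the logarithm cannot be removed.

Bohman, Frieze and Martin~\cite{BFM} discovered that for Hamiltonian cycles the logarithm does disappear if the random edges are added to a graph of minimum degree $\alpha n$. Krivelevich, Kwan and Sudakov~\cite{KKStree} proved the same for spanning trees of bounded degree and asked about more general spanning subgraphs. Balogh, Treglown and Wagner~\cite{BTW} treated factors, and Han, Im, Wang and Zhang~\cite{HIWZ1} showed that for most factors the degree condition can be replaced by a density condition. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} showed that $p=\omega(n^{-2/(\Delta+1)})$ suffices for every $F$ of maximum degree at most $\Delta$, where $\Delta\ge5$. This bound is governed by the worst such $F$, the $K_{\Delta+1}$-factor. These results suggest that, after random perturbation, a constant multiple of $\pE(F)$ should suffice for every $F$ of bounded degree.

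\subsection{Uniform hypergraphs}
Much less is known for $k$-uniform hypergraphs (\emph{$k$-graphs}). We write $\G(n,p)$ for the binomial random $k$-graph and define $\pE(F)$ as for graphs. Let $\delta_d(H)$ be the least number of edges of $H$ that contain a given $d$-set, and let $\Delta(F)$ be the maximum vertex degree of $F$. A \emph{$J$-factor} is a spanning collection of vertex-disjoint copies of $J$. Finally, let
\[
m_1(J)=\max\{e_{J'}/(v_{J'}-1): J'\subseteq J,\ v_{J'}\ge2\}.
\]

Krivelevich, Kwan and Sudakov~\cite{KKS} found perfect matchings and loose Hamiltonian cycles in randomly perturbed $k$-graphs of linear minimum codegree. Han and Zhao~\cite{HZ} found Hamiltonian $\ell$-cycles under the weaker assumption $\delta_1(H)\ge\alpha n^{k-1}$, and Han, Im, Kim and Yang~\cite{HIKY} found spanning linear hypertrees of bounded degree. The best results on factors are due to Chang, Han, Kohayakawa, Morris and Mota and, very recently, to Chang, Han, Morris and Sun.

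\begin{thm}[\cite{CHKMM,CHMS}]\label{thm:known}
Let $J$ be a $k$-graph with at least one edge, let $\alpha>0$, and let $H$ be a $k$-graph on $n\in v_J\mathbb N$ vertices. Suppose that
\begin{enumerate}
\item the link of some vertex of $J$ is $(k-1)$-partite and $\delta_1(H)\ge\alpha n^{k-1}$; or
\item $J=K_t^{(k)}$ and $\delta_{k-1}(H)\ge\alpha n$, where $k=3$, or $t$ is large in terms of $k$, or $(k,t)\in\{(4,5),(4,6),(4,7),(5,6)\}$.
\end{enumerate}
Then $H\cup\G(n,Cn^{-1/m_1(J)})$ a.a.s.\ has a $J$-factor, for some $C=C(J,\alpha)$.
\end{thm}

This leaves open whether the same bound holds for every $J$. For instance, Theorem~\ref{thm:known} covers neither $K_4^{(3)}$ under the vertex degree condition nor $K_8^{(4)}$ under the codegree condition. We settle this problem by proving the general statement suggested above, in every uniformity. To our knowledge it is new for graphs as well.

\begin{thm}\label{main}
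For integers $k\ge2$, $\Delta\ge1$ and a real $\alpha>0$ there is $C>0$ with the following property. Let $F$ and $H$ be $k$-graphs on $n$ vertices with $\Delta(F)\le\Delta$, and let $p\ge C\pE(F)$. Suppose that
\begin{itemize}
\item[(a)] $\delta_1(H)\ge\alpha n^{k-1}$ and $p\ge Cn^{1-k}$, or
\item[(b)] $e_H\ge\alpha n^k$ and $p\ge n^{1-k+\alpha}$.
\end{itemize}
Then $H\cup\G(n,p)$ a.a.s.\ contains a copy of $F$.
\end{thm}

If $F$ has no isolated vertices, then it has a matching of linear size, so $\pE(F)=\Omega(n^{1-k})$ and the second condition in (a) is redundant. Moreover, $\pE(F)=O(n^{-1/m_1(F)})$ by Proposition~\ref{prop:count}, and a $J$-factor has the same value of $m_1$ as $J$. This gives the following.

\begin{cor}\label{cor}
For all $k,\Delta,\alpha$ there is $C$ such that, if $F$ and $H$ are $n$-vertex $k$-graphs with $1\le\Delta(F)\le\Delta$ and $\delta_1(H)\ge\alpha n^{k-1}$, then $H\cup\G(n,Cn^{-1/m_1(F)})$ a.a.s.\ contains $F$. In particular, the conclusion of Theorem~\ref{thm:known} holds for every $J$ as soon as $\delta_1(H)\ge\alpha n^{k-1}$.
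\end{cor}

For every $J$ and small $\alpha$, the bound for $J$-factors is optimal apart from the value of $C$. We recall the example from~\cite{BTW,CHKMM}. Let $H$ consist of all $k$-sets that meet a fixed set of $n/(2v_J)$ vertices. In a $J$-factor, at least $n/(2v_J)$ copies of $J$ avoid this set and so use only random edges. If $J'\subseteq J$ attains $m_1(J)$ and $p=cn^{-1/m_1(J)}$ with $c<1$, then the expected number of copies of $J'$ in $\G(n,p)$ is at most $cn$. Hence a $J$-factor exists with probability at most $2cv_J$.

Theorem~\ref{main} is not sharp for every $F$: for tight cycles, perturbation saves a power of $n$~\cite{HZ}. Also, a density condition alone is not enough at $p=Cn^{1-k}$, because isolated vertices of $H$ may stay isolated.

\subsection{Proof ideas}
Our starting point is the way in which Han and Zhao~\cite{HZ} divide the work between the two hypergraphs. They \emph{shave} $H$ so that a set of positive degree has large degree. The edges assigned to $H$ can then be placed greedily, which leaves a dense family of positions for each bounded piece of the target. By Janson's inequality, the random edges complete the piece in one of these positions.

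A Hamiltonian cycle is a chain of bounded pieces, but a general $F$ may be an expander. We therefore split $E(F)$ into three sets:
\begin{enumerate}
\item a small $k$-partite set $M$, to be embedded into a shaved subgraph of $H$;
\item the edges inside certain bounded \emph{parts}, to be embedded by the method above;
\item the set $F^*$ of all remaining edges.
\end{enumerate}
We embed the first two sets by a random greedy algorithm, which gives a random position for $F^*$. We then find one such position in the random $k$-graph by the fragmentation method of~\cite{ALWZ,FKNP}. This method usually takes $\log n$ rounds. As observed by Kahn, Narayanan and Park~\cite{KNP} and Spiro~\cite{Spiro}, a constant number of rounds is enough if every round gains a power of $n$. The use of random embeddings to supply the required measure comes from~\cite{PSSS}, and it was applied to perturbed graphs in~\cite{HIWZ2}.

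The polynomial gain is obstructed by those subgraphs which have almost as many copies in $F$ as they have, in expectation, in $\G(n,\pE(F))$. Our main new step is to show that a small $k$-partite $M$ can contain an edge of every such subgraph, of whatever size, except those inside the parts. This rests on submodularity. When $\pE(F)$ is close to $n^{1-k}$ the argument does not apply. In that case $F$ is nearly a forest, so we can take $F^*$ to be empty and finish by absorption.

Section~2 treats random hypergraphs, Section~3 contains the deterministic lemmas, and Section~4 proves Theorem~\ref{main}.

\medskip
\noindent\textbf{Notation.}
A $k$-graph $J$ has $v_J$ vertices and $e_J$ edges. An \emph{embedding} is an injection that maps edges to edges. For a set $M$ of edges, $V(M)$ is their union, and $M$ is \emph{$k$-partite} if some colouring of the vertices with $k$ colours makes all its edges rainbow. The link of a vertex $v$ in $H$ is the $(k-1)$-graph $N_H(v)$, and $\partial H$ is the family of all subsets of edges of $H$. For $U\subseteq V(F)$, let $E(U)$ be the edge set of $F[U]$ and let $e(U)=|E(U)|$. Connectivity and distance refer to the graph in which two vertices are adjacent if they lie in a common edge. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$ and of all constants to its right. Rounding is ignored where it does not matter, and an edge probability above $1$ is read as $1$.

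\section{Subgraphs in random hypergraphs}

We use the inequalities of Chernoff, McDiarmid and Janson, and the symmetric local lemma, in their standard forms~\cite{AS,JLR}. We begin with some consequences of the definition of $\pE$. The argument for the second one is due to Dubroff, Kahn and Park~\cite{DKP} and Tran~\cite{Tran}.

\begin{prop}\label{prop:count}
There is $K_0=K_0(k,\Delta)$ such that the following hold for every $n$-vertex $k$-graph $F$ with $1\le\Delta(F)\le\Delta$ and every $q\ge\pE(F)$.
\begin{enumerate}
\item Every $J\subseteq F$ satisfies $n^{v_J}q^{e_J}\ge1$.
\item A connected $k$-graph $J$ has at most $K_0^{v_J}n^{v_J}q^{e_J}$ embeddings into $F$.
\item $\pE(F)\le K_0n^{-1/m_1(F)}\le K_0n^{-1/\Delta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate. Write $v=v_J$ and $s=e_J$. If $J$ is connected, then an embedding of $J$ into $F$ is determined by the image of one vertex up to $(k\Delta)^v$ choices. Take a largest collection of disjoint copies of $J$ in $F$, say $t$ of them. Their union has at least $t!$ automorphisms, so $(n^vq^s)^t\ge t!$ and $t\le\eu n^vq^s$. Every copy of $J$ meets this union. So there are at most $tv^2(k\Delta)^v$ embeddings, which gives (2).

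For (3) it is enough to consider $J\subseteq F$ without isolated vertices. If $J$ has $t$ components, then $v\le ks$, $s\le m_1(F)(v-t)$, and $J$ has at most $n^t(k\Delta)^v$ automorphisms. The expected number of copies of $J$ in $\G(n,p)$ is thus at least
\[
\frac{(n/\eu)^vp^s}{n^t(k\Delta)^v}\ge\left(\frac{pn^{1/m_1(F)}}{(\eu k\Delta)^k}\right)^s .
\]
Finally, $m_1(F)\le\Delta$.
\end{proof}

The next lemma places bounded pieces. It is a variant of~\cite[Lemma 2.2]{HZ}.

\begin{lemma}\label{lem:janson}
Let $0<\beta_0\le k-1$ and $1/n\ll1/C\ll\mu,1/b$, and put $p=Cn^{-\beta_0}$. Let $J$ be a $k$-graph on $s\le b$ vertices with $v_{J'}-\beta_0e_{J'}\ge1$ for every $J'\subseteq J$ that has a vertex. Let $G=\G(n,p)$.
\begin{enumerate}
\item A given family of at least $\mu n^s$ injections $V(J)\to V(G)$ contains an embedding with probability at least $1-\eu^{-2n}$.
\item A.a.s.\ $J$ has at most $2n^sp^{e_J}$ embeddings into $G$.
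\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $e_J>0$. Let $X$ count the embeddings in the family. Let $\overline\Delta$ be the expected number of ordered pairs of embeddings, not necessarily distinct, whose images share an edge. Every $J'\subseteq J$ with an edge has $n^{v_{J'}}p^{e_{J'}}\ge Cn$, so $\overline\Delta=O_b(n^{2s}p^{2e_J}/(Cn))$. Now (1) follows from Janson's inequality $\PP(X=0)\le\exp(-(\mathbb EX)^2/(2\overline\Delta))$. Part (2) follows from Chebyshev's inequality for the family of all injections, since $\operatorname{Var}X\le\overline\Delta$.
\end{proof}

We now prove the form of fragmentation that we need, using the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Given a graph $\Gamma$ on $V$, call two $k$-sets \emph{linked} if they intersect or are joined by an edge of $\Gamma$. For $S\subseteq\binom Vk$, let $\comp(S)$ be the number of components of $S$ under this relation.

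\begin{lemma}\label{lem:frag}
Let $1/C\ll\theta,1/d,1/k$ and $|V|=n$. Let $\Gamma$ be a graph on $V$ and let $\Phi$ be a random subset of $\binom Vk$, such that $\Gamma$ and all possible values of $\Phi$ have maximum degree at most $d$. If
\[
\PP(S\subseteq\Phi)\le q^{|S|}n^{-\theta\comp(S)}\quad\text{for all }S\subseteq\tbinom Vk,
\]
then $\G(n,Cq)$ a.a.s.\ contains a possible value of $\Phi$.
\end{lemma}

\begin{proof}
Let $d'=kd(d+1)$, $q'=2\eu d'q$ and $p=\eu q'$. We may assume $Cq<1$, so $p<1$. Let $T$ be a subset of a possible value of $\Phi$. Each member of $T$ is linked to at most $d'$ others, so $T$ has at most $|T|(\eu d')^s$ connected subsets of size $s$. Splitting sets into components, we get
\[
\sum_{S\subseteq T}\PP(S\subseteq\Phi)(q')^{-|S|}\le\exp\Big(n^{-\theta}|T|\sum_{s\ge1}2^{-s}\Big)=\exp(n^{-\theta}|T|).
\]
Put $m_i=n^{k-i\theta/2}$. If $|T|<m_{i-1}$, then by convexity
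\begin{equation}\label{eq:tail}
\sum_{S\subseteq T,\ |S|\ge m_i}\PP(S\subseteq\Phi)p^{-|S|}\le\eu^{-m_i}\big(\exp(n^{-\theta/2}m_i)-1\big)\le n^{-\theta/2}.
\end{equation}

Let $t=\lceil2k/\theta\rceil$, and let $W_1,\dots,W_t$ be copies of $\G(n,p)$, independent of each other and of $\Phi$. We define $\Phi=A_0\supseteq A_1\supseteq\dots\supseteq A_t$. Condition on $W_1,\dots,W_{i-1}$, let $\nu$ be the conditional law of $A_{i-1}$, and put $Y=W_i\cup A_{i-1}$. Among the sets $a\subseteq Y$ with $\nu(a)>0$, choose by a fixed rule one that minimises $|a\cap A_{i-1}|$, and let $A_i=a\cap A_{i-1}$. Then $a\subseteq W_i\cup A_i$. By induction, $A_i\cup W_1\cup\dots\cup W_i$ always contains a possible value of $\Phi$.

Let $Z(Y)=\sum_{a\subseteq Y}\nu(a)p^{-|a|}$. The law of $Y$ has density $Z$ with respect to the law of $W_i$, so $\PP(Z(Y)\le n^{-\theta/4})\le n^{-\theta/4}$. Let $Z'$ be the part of the sum $Z(Y)$ with $|a\cap A_{i-1}|\ge m_i$. Since $A_{i-1}\subseteq\Phi$ and the conditioning does not change the law of $\Phi$, \eqref{eq:tail} gives, for $|T|<m_{i-1}$,
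\[
\mathbb E(Z'\mid A_{i-1}=T)=\sum_{a:\,|a\cap T|\ge m_i}\nu(a)p^{-|a\cap T|}\le n^{-\theta/2}.
\]
If $|A_i|\ge m_i$, then $Z'=Z(Y)$. By Markov's inequality, the probability that $|A_{i-1}|<m_{i-1}$ and $|A_i|\ge m_i$ is therefore at most $2n^{-\theta/4}$. As $|A_0|<m_0$ and $m_t\le1$, a.a.s.\ $A_t=\emptyset$. The lemma follows because $tp\le Cq$.
\end{proof}

\section{Lemmas}

We start with two lemmas on dense hypergraphs. The first is the shaving procedure of~\cite[Lemma 3.1]{HZ}, applied to sets of all sizes at once.

\begin{lemma}\label{lem:shave}
Let $\gamma\le\alpha/(2k)$ and let $H$ be an $n$-vertex $k$-graph with $e_H\ge\alpha n^k$. Then there is $H'\subseteq H$ with $e_{H'}\ge\alpha n^k/2$ such that for every $S\in\partial H'$ with $|S|<k$, at least $\gamma n$ vertices $v\notin S$ satisfy $S\cup\{v\}\in\partial H'$.
\end{lemma}

\begin{proof}
While some set $S$ with $1\le|S|<k$ has positive degree less than $\gamma n^{k-|S|}$, delete all edges containing it. At most $k\gamma n^k$ edges are deleted. Afterwards every $S\in\partial H'$ with $|S|<k$, including $\emptyset$, lies in at least $\gamma n^{k-|S|}$ edges, and a vertex outside $S$ lies in at most $n^{k-|S|-1}$ of them.
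\end{proof}

The second is proved by dependent random choice, in the spirit of Conlon, Fox and Sudakov~\cite{CFS}.

\begin{lemma}\label{lem:drc}
Let $k\ge1$ and $\gamma\ll\alpha,1/k,1/\Delta$. Let $H$ be an $n$-vertex $k$-graph with $e_H\ge\alpha n^k$, and let $M$ be a $k$-partite $k$-graph with $\Delta(M)\le\Delta$. Then there are an ordering $x_1,\dots,x_m$ of the vertices of $M$ and a family of \emph{good} sequences of vertices of $H$, including the empty sequence, such that
\begin{enumerate}
\item each good sequence of length less than $m$ has at least $\gamma n$ good extensions by one term;
\item if $(v_1,\dots,v_m)$ is good, then $x_i\mapsto v_i$ maps every edge of $M$ onto an edge of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $\gamma'<1$ be the constant for $k-1$ and $\alpha/2$, and let $\gamma\ll\gamma'$. Let $P$ be a colour class of $M$. For $x\in P$, let $V_x$ be the union of the edges of $N_M(x)$, so $|V_x|\le k\Delta$. For $f:V_x\to V(H)$, let $D(f)$ be the set of $v\in V(H)$ such that $f$ maps each edge of $N_M(x)$ onto an edge of $N_H(v)$. Call $f$ \emph{$v$-bad} if $v\in D(f)$ and $|D(f)|<\gamma n$.

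Each $f$ is $v$-bad for fewer than $\gamma n$ vertices $v$, the links $N_M(x)$ have boundedly many isomorphism types, and at least $\alpha n/2$ vertices of $H$ have degree at least $\alpha n^{k-1}/2$. By Markov's inequality we can fix a vertex $v$ of such degree for which, for every $x\in P$, the proportion of $v$-bad maps on $V_x$ is at most $\sqrt\gamma$.

Apply the induction hypothesis to $N_H(v)$ and the $(k-1)$-graph $\bigcup_{x\in P}N_M(x)$ on the vertices outside $P$. For a good sequence, let $\pi_x$ be the probability that a uniformly random completion of the partial map that it defines on $V_x$ is $v$-bad. At most $\gamma'n/(2\Delta)$ choices of the next term increase $\pi_x$ by a factor of more than $2\Delta/\gamma'$, and each vertex lies in at most $\Delta$ sets $V_x$. We forbid all these choices, which leaves at least $\gamma'n/2$ in every step. At the end $\pi_x\le\sqrt\gamma(2\Delta/\gamma')^{k\Delta}<1$, so the resulting map $f$ on $V_x$ is not $v$-bad. Since $v\in D(f)$, we have $|D(f)|\ge\gamma n$. We put $P$ last in the ordering and allow any image in $D(f)$ for $x$.
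\end{proof}

\medskip
For the rest of this section, $F$ is an $n$-vertex $k$-graph with $1\le\Delta(F)\le\Delta$, and $q=n^{-\beta}\ge\pE(F)$ with $1/(2\Delta)\le\beta\le k-1$. For $U\subseteq V(F)$ and $\lambda\ge0$ let
\[
\rho(U)=|U|-\beta e(U)\qquad\text{and}\qquad\rho^\lambda(U)=\rho(U)+\lambda|U|.
\]
These functions are nonnegative by Proposition~\ref{prop:count}(1). They are additive over the components of $F[U]$, and they are \emph{submodular}, that is, $\rho(U\cap U')+\rho(U\cup U')\le\rho(U)+\rho(U')$. Applying Proposition~\ref{prop:count}(2) to components shows that for all $a$ and $b$,
\begin{equation}\label{eq:few}
\text{the sets $U$ with $|U|\le b$ and $\rho(U)\le a$ cover $O_b(n^a)$ vertices.}
\end{equation}

A bounded-degree $k$-graph may have exponentially many connected sets of a given size through one vertex, which is too many for a direct use of the local lemma. The next lemma replaces the sets of small $\rho$ by intervals in a single linear order. It uses the principal partition of a submodular function (see~\cite{Fuj}). For $|U|\ge2$ let
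\[
h_U(\lambda)=\min\{\rho^\lambda(Q):Q\subseteq U,\ |Q|\ge2\}.
\]

\begin{lemma}\label{lem:order}
There is a linear order on $E(F)$ with the following property. Suppose that $|U|\ge2$, $0\le\lambda_0<\lambda_1$ and $u,w>0$ satisfy
\[
h_U(\lambda_1)\ge\rho^{\lambda_0}(U)+u\qquad\text{and}\qquad\rho^{\lambda_0}(W)\ge\rho^{\lambda_0}(U)-w\ \text{ for all }W\supseteq U.
\]
Then there are $Q\subseteq U$ with $|Q|\ge2$ and an interval $I\supseteq E(Q)$ such that
\[
\rho^{\lambda_0}(Q)\le h_U(\lambda_1),\qquad|Q|\ge\frac{u}{2(\lambda_1-\lambda_0)},\qquad|I\setminus E(U)|\le\frac{2\Delta w}{u}|Q|.
\]
\end{lemma}

\begin{proof}
By submodularity, the supersets of a set $A$ that minimise $\rho^\lambda$ are closed under intersection. Let $\cl_\lambda(A)$ be the smallest one. We claim that
\begin{equation}\label{eq:mono}
\cl_\lambda(A)\subseteq\cl_{\lambda'}(A')\quad\text{if $A\subseteq A'$ and $\lambda\ge\lambda'$.}
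\end{equation}
Indeed, calling these two sets $W$ and $W'$, we have
\[
\rho^\lambda(W)-\rho^\lambda(W\cap W')\ge\rho^{\lambda'}(W)-\rho^{\lambda'}(W\cap W')\ge\rho^{\lambda'}(W\cup W')-\rho^{\lambda'}(W')\ge0,
\]
so $W\cap W'=W$. Call two edges \emph{$\lambda$-equivalent} if they have the same image under $\cl_\lambda$. Since $\cl_\lambda$ is monotone and idempotent, this happens exactly when each lies in the closure of the other. By \eqref{eq:mono}, the classes can only merge as $\lambda$ decreases. Hence we can order $E(F)$ so that, for every $\lambda$, every class is an interval.

Now let $U$ be as in the statement, and let $Q_\lambda$ be a smallest set attaining $h_U(\lambda)$. The functions $h_U(\lambda)$ and $g(\lambda)=\min_{W\supseteq U}\rho^\lambda(W)-\lambda|U|$ are continuous and piecewise linear, with derivatives $|Q_\lambda|$ and $|\cl_\lambda(U)\setminus U|$ outside a finite set. On $[\lambda_0,\lambda_1]$ the first increases by at least $u$. The second increases by at most $w$, because $g(\lambda_1)\le\rho(U)\le g(\lambda_0)+w$. Integrating, we find $\lambda\in[\lambda_0,\lambda_1]$ with
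\begin{equation}\label{eq:lambda}
|Q_\lambda|\ge\frac{u}{2(\lambda_1-\lambda_0)}+\frac{u}{2w}|\cl_\lambda(U)\setminus U|.
\end{equation}
Let $Q=Q_\lambda$. Then $\rho^{\lambda_0}(Q)\le h_U(\lambda)\le h_U(\lambda_1)$. If $E(Q)$ is empty, take $I=\emptyset$. Otherwise let $e\in E(Q)$ and $W=\cl_\lambda(e)$. As $\rho^\lambda(Q\cup W)\ge\rho^\lambda(W)$, submodularity gives $\rho^\lambda(Q\cap W)\le\rho^\lambda(Q)$, and so $Q\subseteq W$ by the choice of $Q$. Thus all edges of $E(Q)$ lie in one $\lambda$-class $I$. Every edge of $I$ is contained in $W\subseteq\cl_\lambda(U)$, so $|I\setminus E(U)|\le\Delta|\cl_\lambda(U)\setminus U|$. Now \eqref{eq:lambda} completes the proof.
\end{proof}

\medskip
From here up to the end of the proof of Lemma~\ref{lem:dec}, we fix $\beta_0$ with $1/(2\Delta)\le\beta_0<k-1$ and constants
\begin{equation}\label{eq:hier}
\frac1n\ll\frac1K\ll\xi\ll\theta\ll c\ll\frac1T\ll\frac1D\ll\tau\ll\frac1L\ll\eps\ll\zeta\ll\eta\ll\frac1k,\frac1\Delta,
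\end{equation}
which may depend on $\beta_0$, and we assume that $|\beta-\beta_0|\le\xi$. Let $\rho_0(U)=|U|-\beta_0e(U)$, so that $|\rho(U)-\rho_0(U)|\le\xi\Delta|U|$. On sets of bounded size $\rho_0$ has only finitely many possible values. Therefore
\begin{align}
&\text{if $|U|,|U'|\le9kL$ and $\rho(U)\le\rho(U')+3\sqrt\tau$, then $\rho_0(U)\le\rho_0(U')$;}\label{eq:gap1}\\
&\text{if $|U|\le4/c$ and $|\rho(U)-1|\le3\theta$, then $\rho_0(U)=1$.}\label{eq:gap2}
\end{align}

Call a set $A$ with $2\le|A|\le L$ \emph{tight} if $\rho_0(A)\le\rho_0(W)$ for every $W$ that meets $A$ and has size at most $9kL$. Taking $W$ to be a single vertex shows that $\rho_0(A)\le1$. If $A'\subseteq A$, $|A'|\ge2$ and $\rho_0(A')\le\rho_0(A)$, then $A'$ is tight as well. An \emph{atom} is a minimal tight set. A family of sets is \emph{connected} if its intersection graph is connected, and a \emph{molecule} is the union of a connected family of at most $9k$ atoms. For a family $\mathcal S$ of sets let
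\[
\sigma(\mathcal S)=\sum_{S\in\mathcal S}|S|-\Big|\bigcup\mathcal S\Big|.
\]
Replacing members of $\mathcal S$ by subsets does not increase $\sigma$.

\begin{prop}\label{prop:atom}
Atoms have the following properties.
\begin{enumerate}
\item Every atom induces a connected $k$-graph with at least two edges. Distinct atoms share at most one vertex.
\item A family of $m\ge1$ atoms has $\sigma\le(1+\sqrt\xi)m$. If it is connected and $m\le9k$, then $\sigma=m-1$.
\item If $P$ is a molecule, $Q\subseteq P$, $|Q|\ge2$ and $\rho(Q)\le\rho(P)+3\tau$, then $Q$ contains an atom.
\end{enumerate}
\end{prop}

\begin{proof}
An atom $A$ contains an edge, since $\rho_0(A)\le1$. By \eqref{eq:gap1} with $U=\emptyset$, the function $\rho_0$ is nonnegative on the subsets of $A$. So a component of $F[A]$ that has an edge is tight, and it equals $A$. A single edge has $\rho_0=k-\beta_0>1$, so $A$ has at least two edges. If two atoms $A,A'$ share two vertices, then $\rho_0(A\cup A')\ge\rho_0(A')$ gives $\rho_0(A\cap A')\le\rho_0(A)$. Hence $A\cap A'$ is tight and $A=A'$. This proves (1).

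Let $P$ be the union of $m$ atoms. They are edge-disjoint and each has $\rho\le1+\sqrt\xi$, so $0\le\rho(P)\le(1+\sqrt\xi)m-\sigma$. Suppose that the family is connected and $m\le9k$. Then $\sigma\ge m-1$, and by tightness all its atoms have the same value $a\le1$ of $\rho_0$. If $x$ edges of $F[P]$ lie in none of the $m$ atoms, then
\[
a\le\rho_0(P)=ma-\sigma-\beta_0x\le a-(m-1)(1-a)\le a.
\]
So $\sigma=m-1$, $x=0$ and $\rho_0(P)=a$. This proves (2).

In (3) we have $\rho_0(Q)\le a\le1$ by \eqref{eq:gap1}. Thus $Q$ contains an edge, which lies in an atom $A$ of the family. Since $\rho_0(Q\cup A)\ge\rho_0(A)$, we get $\rho_0(Q\cap A)\le\rho_0(Q)\le a$. Hence $Q\cap A$ is tight and $A\subseteq Q$.
\end{proof}

In each atom $A$ fix two distinct intersecting edges $e_A$ and $e'_A$. An edge is \emph{free} if it meets every molecule in at most one vertex. It is \emph{eligible} if it is free or equals $e_A$ for some atom $A$. The \emph{level} of a vertex $x$ is
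\[
r(x)=\min\{\rho^\theta(W):x\in W\}\le1+\theta .
\]
The minimum is attained by a set of size at most $2/\theta$. So by \eqref{eq:few}, for every $a$,
\begin{equation}\label{eq:level}
\text{only $O_\theta(n^a)$ vertices have level at most $a$.}
\end{equation}
A set $U$ is harmless for us if it contains a vertex whose level is well below $\rho(U)$, because such sets are rare. The following lemma deals with the other sets.

\begin{lemma}\label{lem:hit}
There is a set $M_1$ of at most $\eps n$ eligible edges, any two at distance more than $50k$, such that the following hold with $\rho_1(U)=\rho(U)+\beta|M_1\cap E(U)|$.
\begin{enumerate}
\item $|U|\le\eps n+\rho_1(U)/(2c)$ for every $U\subseteq V(F)$.
\item If $|U|\ge2$ and $\rho(U)\le r(x)+\tau$ for all $x\in U$, then $U$ contains an atom or an edge of $M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Localise $\rho$.} Since $\beta e(U)\le|U|$ for all $U$, the max-flow min-cut theorem gives numbers $a(e,x)\ge0$, for $x\in e\in E(F)$, with $\sum_{x\in e}a(e,x)=\beta$ for every $e$ and $\sum_{e\ni x}a(e,x)\le1$ for every $x$. For $x\in U$ put $\kappa_U(x)=1-\sum_{e:\,x\in e\subseteq U}a(e,x)$. Then
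\begin{equation}\label{eq:kappa}
\kappa_U(x)\ge0,\qquad\rho(U)=\sum_{x\in U}\kappa_U(x),\qquad\kappa_{U\cap U'}(x)\le\kappa_U(x)+\kappa_{U'}(x).
\end{equation}
Let $V_i(f)$ be the set of vertices within distance $i$ of an edge $f$. At most $N:=(k\Delta)^{D+2}$ vertices, and at most $N$ edges, are within distance $D+1$ of $f$. Say that $U$ is \emph{flat} at $f\in E(U)$ if the sum of $\kappa_U$ over $U\cap V_D(f)$ is at most $\tau/(2N)$. By \eqref{eq:kappa},
\begin{equation}\label{eq:flat}
\text{$U$ is flat at all but at most $2N^2\rho(U)/\tau$ of its edges.}
\end{equation}

Suppose that some set is flat at $f$, and let $U_f$ be the intersection of $V_{D+1}(f)$ with all such sets. At most $N$ of them are needed to form this intersection, so by \eqref{eq:kappa}
\begin{equation}\label{eq:Uf}
\sum_{x\in U_f\cap V_D(f)}\kappa_{U_f}(x)\le\tau/2.
\end{equation}
Let $Y_f$ be the vertex set of the component of $F[U_f]$ that contains $f$. If $Y_f\subseteq V_D(f)$, then $\rho(Y_f)\le\tau/2$, and we call $f$ \emph{dense}. Otherwise we call $f$ \emph{ordinary}.

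We claim that if $f$ is ordinary, then $U_f$ contains at least $\sqrt D$ eligible edges. For $1\le i\le\sqrt D$ there is an edge $e\subseteq Y_f$ with a vertex at distance exactly $30kLi$ from $f$. If $e$ is not free, then some molecule $P$ meets it in two vertices. We have $P\subseteq V_D(f)$, so $\rho(P\cap U_f)\le\rho(P)+\tau/2$ by \eqref{eq:kappa} and \eqref{eq:Uf}. By Proposition~\ref{prop:atom}(3), $P\cap U_f$ contains an atom. In either case $U_f$ contains an eligible edge whose distance from $f$ differs from $30kLi$ by at most $10kL$. The claim follows.

\smallskip
\emph{Step 2. Choose $M_1$.} We use the order from Lemma~\ref{lem:order}. Cut $E(F)$ into \emph{runs} of $T$ consecutive edges, and cut the list of eligible edges into \emph{groups} of $t:=\lceil2\Delta/\eps\rceil$ consecutive edges. The last run and the last group may be incomplete. Call two edges \emph{close} if their distance is at most $50k$. Each edge is close to at most $d=d(k,\Delta)$ edges, itself included. Two distinct eligible edges \emph{conflict} if they are close to members of a common group. An edge conflicts with at most $d':=d^2t$ others.

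Mark the eligible edges independently with probability $1/(2d')$, and let $M'$ consist of the marked edges that conflict with no marked edge. Call an ordinary edge $f$ \emph{exceptional} if $U_f$ contains no edge of $M'$. An eligible edge lies in $M'$ with probability at least $1/(4d')$, and by the claim $U_f$ contains $\sqrt D/(d'+1)^2$ eligible edges for which these events are independent. So $f$ is exceptional with probability at most $\tau^2/2$.

Whether $f$ is exceptional depends on at most $N^2$ marks, and each mark is relevant to at most $N^2$ edges $f$. By McDiarmid's inequality, a complete run contains more than $\tau^2T$ exceptional edges with probability at most $\exp(-\tau^4T/(2N^6))$. It shares relevant marks with at most $TN^4$ other runs. By the local lemma we can fix $M'$ so that this happens for no complete run. Then
\begin{equation}\label{eq:exc}
\text{every interval $I$ contains at most $\tau^2|I|+2T$ exceptional edges.}
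\end{equation}

At most one edge of $M'$ is close to members of any given group. So a complete group has at least $t-d\ge2d$ members that are close to no edge of $M'$. Haxell~\cite{Hax} proved that if the vertices of a graph of maximum degree at most $d$ are partitioned into classes of size at least $2d$, then some independent set meets every class. We can therefore select one such member from each complete group so that no two selected edges are close. Let $M_1$ consist of $M'$ and the selected edges. No two edges of $M_1$ are close, and each group contains at most two of them, so $|M_1|\le\eps n$.

\smallskip
\emph{Step 3. Verify (1).} By \eqref{eq:few} there are $o(n)$ dense edges. If $U$ is flat at an edge $f$ that is neither dense nor exceptional, then $U_f\subseteq U$ contains an edge of $M_1$, and this edge is within distance $D+1$ of $f$. With \eqref{eq:flat} and \eqref{eq:exc} we obtain
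\[
e(U)\le2\tau^2\Delta n+2N^2\rho(U)/\tau+N|M_1\cap E(U)|.
\]
Since $|U|=\rho(U)+\beta e(U)$, this gives (1).

\smallskip
\emph{Step 4. Verify (2).} Suppose that $U$ is a counterexample, and note that $\rho(U)\le2$. We first show that $h_U(\theta)\le\rho(U)+\tau$. Assume not. Then $U$ is not flat at any dense edge $f$, since $\rho^\theta(Y_f)\le\tau/2+\theta N\le\tau$. As $U$ contains no edge of $M_1$, it is flat only at exceptional edges. Apply Lemma~\ref{lem:order} with $(\lambda_0,\lambda_1,u,w)=(0,\theta,\tau,2)$, and let $s=|I\cap E(U)|$. We have $\rho(Q)\le h_U(\theta)\le3$ and $|Q|\ge\tau/(2\theta)$. Hence
\[
s\ge e(Q)\ge\frac{|Q|}{k}\ge\frac{\tau}{2k\theta}\qquad\text{and}\qquad|I|\le s+\frac{4\Delta|Q|}{\tau}\le\frac{5k\Delta s}{\tau}.
\]
On the other hand, \eqref{eq:flat} and \eqref{eq:exc} give $s\le\tau^2|I|+2T+4N^2/\tau\le s/2+3T$. This contradicts $\theta\ll1/T$.

So there is $U'\subseteq U$ with $|U'|\ge2$ and $\rho^\theta(U')\le\rho(U)+\tau$. By the assumption on $U$,
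\begin{equation}\label{eq:crit}
\rho^\theta(U')\le\rho^\theta(W)+2\tau\quad\text{for every $W$ that meets $U'$.}
\end{equation}
If a molecule $P$ met $U'$ in two vertices, then \eqref{eq:crit} with $W=P\cup U'$ would give $\rho^\theta(P\cap U')\le\rho^\theta(P)+2\tau$. Then $U'$ would contain an atom by Proposition~\ref{prop:atom}(3). Thus all edges of $F[U']$ are free.

Apply Lemma~\ref{lem:order} to $U'$ with $\lambda_0=\theta$, $u=\sqrt\tau$ and $w=2\tau$, where $\lambda_1$ is defined by $h_{U'}(\lambda_1)=\rho^\theta(U')+\sqrt\tau$. We obtain new sets $Q$ and $I$. By \eqref{eq:crit}, $\rho^\theta(Q)\le\rho^\theta(W)+2\sqrt\tau$ for every $W$ that meets $Q$. If $|Q|\le L$, then $Q$ is tight by \eqref{eq:gap1} and so contains an atom. Hence $|Q|>L$. As $\rho(Q)\le2$, the interval $I$ contains at least $e(Q)\ge|Q|/k$ eligible edges, and so at least $|Q|/(2kt)$ complete groups. Each of these has an edge of $M_1$, which must lie in $I\setminus E(U')$. But $|I\setminus E(U')|\le4\Delta\sqrt\tau|Q|<|Q|/(2kt)$, a contradiction.
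\end{proof}

We shall add to $M_1$ one edge from each of certain atoms. The next lemma lets us keep the result $k$-partite.

\begin{lemma}\label{lem:col}
Let $\mathcal S$ consist of the free edges of $M_1$ and, for some of the atoms $A$, one of the three sets $e_A$, $e'_A$, $e_A\cup e'_A$. Suppose that the members of $\mathcal S$ of size $k$ are pairwise disjoint. Then $V(F)$ can be coloured with $k$ colours so that every member of $\mathcal S$ contains a rainbow edge.
\end{lemma}

\begin{proof}
Suppose not, and take a minimal subfamily $\mathcal S'$ that has no such colouring. It is connected. Let $m=|\mathcal S'|$, and call a vertex a \emph{junction} if it lies in at least two members of $\mathcal S'$. Every member has at least two junctions, since otherwise we could colour it last.

Suppose that a junction $y$ lies in exactly two members $S_1,S_2$, and that each $S_i$ has just one other junction $x_i$. Colour $\mathcal S'\setminus\{S_1,S_2\}$. We may recolour all vertices of $S_1\cup S_2$ except $x_1$ and $x_2$. If $k\ge3$, give $y$ a colour used on neither $x_1$ nor $x_2$, and then complete a rainbow edge in each $S_i$. If $k=2$, then we may assume that $|S_2|=3$. Colour $y$ differently from $x_1$, and colour the vertex of $S_2\setminus\{x_2,y\}$ differently from $y$. Each $F[S_i]$ is connected and gets both colours, so it has a rainbow edge. Hence no such junction $y$ exists.

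Give a junction that lies in $j$ members a charge of $j-1$, so the total charge is $\sigma(\mathcal S')$. Each junction shares its charge equally among its members, with one exception: if $j=2$ and one of the two members has exactly two junctions, then that member gets $5/8$ and the other gets $3/8$. A member with two junctions receives at least $5/4$, and any other member receives at least $9/8$. So $\sigma(\mathcal S')\ge9m/8$.

Let $f$ be the number of free edges in $\mathcal S'$. Proposition~\ref{prop:atom}(2) gives $\sigma(\mathcal S')\le(1+\sqrt\xi)m+kf$, and hence $m\le9kf$. Suppose $f\ge2$. The family $\mathcal S'$ is connected, its members have diameter at most two, and its free edges are more than $50k$ apart. So each free edge has at least $10k$ members lying entirely within distance $20k$ of it, and no member is counted twice. This gives $m\ge10kf$, which is impossible. Thus $f=1$ and $m\le9k$. Remove the free edge. Each component of the remaining family lies in a molecule, so it meets this edge in at most one vertex. By Proposition~\ref{prop:atom}(2), a component with $m'$ members has $\sigma\le m'-1$. Therefore $\sigma(\mathcal S')\le m-1$, a contradiction.
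\end{proof}

We can now split $F$ in the way described in Section~1.3.

\begin{lemma}\label{lem:dec}
There are a partition of $V(F)$ into \emph{parts} of size at most $2/c$, a set $X$ of vertices each of which is a part by itself, and a $k$-partite set $M\subseteq E(F)$, with the following properties.
\begin{enumerate}
\item $|V(M)|\le2\eta n$ and $|X\setminus V(M)|\ge\zeta n$. The edges of $M$ not contained in $X$ form a matching of size at most $\eps n$.
\item Every part $P$ has $\rho_0(P)=1$, and $\rho_0(U)\ge1$ for all nonempty $U\subseteq P$. If some part contains an edge, then $n^{-\beta_0}\le Kq$.
\item Let $F^*$ consist of the edges of $F$ that are neither in $M$ nor inside a part. Let $J$ be a $k$-graph with $s\ge1$ edges and no isolated vertices. Let $V(J)$ be partitioned into $j$ classes so that $J$ becomes connected when each class is contracted. Then at most $(Kq)^sn^{j-\theta}$ embeddings of $J$ into $F^*$ send the $j$ classes into $j$ distinct parts.
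\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Find the clusters.} Take $M_1$ and $\rho_1$ from Lemma~\ref{lem:hit}. The function $\rho_1$ is submodular, being the analogue of $\rho$ for $F-M_1$. Let $Y_0$ be the union of all sets $U$ with $|U|\le4/c$ and $\rho(U)<1-\theta$. By \eqref{eq:few}, $|Y_0|=o(n)$. Let $X_0$ minimise $\rho_1(U)-c|U|$ over all $U\supseteq Y_0$. Then $\rho_1(X_0)\le c|X_0|+|Y_0|$, so $|X_0|\le3\eps n$ by Lemma~\ref{lem:hit}(1). For every $U$, submodularity gives
\begin{equation}\label{eq:X0}
\rho_1(U)-\rho_1(U\cap X_0)\ge\rho_1(U\cup X_0)-\rho_1(X_0)\ge c|U\setminus X_0|.
\end{equation}

Call a nonempty set $U\subseteq V(F)\setminus X_0$ \emph{rigid} if $\rho_1(U)\le1+3\theta$. By \eqref{eq:X0}, such a set has size at most $2/c$, so all its nonempty subsets have $\rho\ge1-\theta$. It follows that $U$ contains no edge of $M_1$. By \eqref{eq:gap2}, $\rho_0(U)=1$ and all nonempty subsets of $U$ have $\rho_0\ge1$. In particular $F[U]$ is connected and $\rho_1(U)\le1+\theta$. If two rigid sets intersect, then their union has $\rho_1\le2(1+\theta)-(1-\theta)$ and is rigid. Single vertices outside $X_0$ are rigid. So the maximal rigid sets, which we call \emph{clusters}, partition $V(F)\setminus X_0$.

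\smallskip
\emph{Step 2. Define $X$ and $M$.} Let $m$ be the number of atoms. Each has at least $k+1$ vertices, so $(k+1)m-n\le(1+\sqrt\xi)m$ by Proposition~\ref{prop:atom}(2). Hence the sets $e_A\cap e'_A$ cover at most $(k-1)m\le(1-1/(2k))n$ vertices. Call a vertex \emph{spare} if it lies in none of these sets, lies outside $X_0$, and has distance at least $5$ from $V(M_1)$. There are at least $n/(3k)$ spare vertices.

Take clusters in decreasing order of their proportion of spare vertices until they cover at least $\eta n/2$ vertices, and let $X$ be their union with $X_0$. If the clusters that contain an edge cover at most $\eps n$ vertices, add all of them to $X$ too. Then $|X|\le\eta n$, and $X$ contains at least $\eta n/(6k)$ spare vertices. Among these choose a set $Z$ of $\zeta n$ vertices with pairwise distances at least $5$. The parts are the single vertices of $X$ and the clusters outside $X$.

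If some part contains an edge, then $\Omega(n)$ clusters induce copies of the same $k$-graph $J$ with $e_J\ge1$. Proposition~\ref{prop:count}(2) gives $n(qn^{\beta_0})^{e_J}=n^{v_J}q^{e_J}=\Omega(n)$, where the implied constants do not depend on $K$. So (2) holds.

Let $\mathcal S$ consist of the edges of $M_1$ and one further set for each atom $A\subseteq X$ with $e_A\notin M_1$. This set is $e_A\cup e'_A$ if that union avoids $Z$. Otherwise the union contains exactly one vertex $z\in Z$, and we take the one of $e_A,e'_A$ that avoids $z$. Two edges chosen for the same $z$ are disjoint, because their atoms meet only in $z$. By the distance conditions, all members of $\mathcal S$ of size $k$ are then pairwise disjoint. Apply Lemma~\ref{lem:col}, and let $M$ consist of one rainbow edge from each member of $\mathcal S$. Then $M_1\subseteq M\subseteq M_1\cup E(X)$ and $V(M)\cap Z=\emptyset$, which gives (1). Moreover, every atom inside $X$ contains an edge of $M$, and no part does.

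\smallskip
\emph{Step 3. Examine unions of parts.} We claim that if $U$ is a union of at least two parts and contains no edge of $M$, then
\begin{equation}\label{eq:low}
r(x)<\rho(U)-2\theta\quad\text{for some }x\in U.
\end{equation}
Suppose not. Then $\rho(U)\le1+3\theta$, and $\rho_1=\rho$ on the subsets of $U$. No set $U'\subseteq U\cap X$ with $|U'|\ge2$ has $\rho(U')\le\rho(U)$, because by Lemma~\ref{lem:hit}(2) it would contain an atom, and hence an edge of $M$. So $|U\cap X_0|\le1$ by \eqref{eq:X0}. If $|U\cap X_0|=1$, then \eqref{eq:X0} gives $\rho(U)\ge1+c$, which is false. Thus $U$ is rigid and lies in one cluster. As $U$ contains two parts, this cluster lies in $X$. Taking $U'=U$ gives a contradiction.

\smallskip
\emph{Step 4. Verify (3).} Put $y=j-\beta s$, so the bound to be proved is $K^sn^{y-\theta}$. Below, the constants implied by $O(1)$ do not depend on $K$. Note that $j\le v_J\le ks$. An embedding $\psi$ of the required kind is determined by the image of any one vertex up to $O(1)^s$ choices. This settles the case $y\ge1+\theta$, so assume $y<1+\theta$.

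Given $\psi$, let $U$ be the union of the $j$ parts that it meets. Let $J_\psi$ be the $k$-graph on $U$ formed by $\psi(J)$ and all edges inside these parts. It is connected and has no edge of $M$. Writing $y'=|U|-\beta e_{J_\psi}$ and using \eqref{eq:X0}, we have
\[
c|U\setminus X|\le\rho_1(U)\le y'=y+\sum_{\text{parts }P\subseteq U}(\rho(P)-1)\le y+\xi\Delta|U\setminus X|.
\]
Hence $|U\setminus X|\le4/c$ and $\rho(U)\le y'\le y+\theta$.

If $U$ contains no edge of $M$, then by \eqref{eq:low} one of its parts contains a vertex of level less than $y-\theta$. By \eqref{eq:level}, there are $O(1)^sn^{y-\theta}$ such embeddings $\psi$.

Otherwise, add an edge of $M\cap E(U)$ to $J_\psi$. The result is a copy of a connected $k$-graph $J^+\supseteq J$ with $v_{J^+}-\beta e_{J^+}\le y+\theta-\beta\le y-\theta$, and $\psi$ extends to an embedding of $J^+$ into $F$. We obtain $J^+$ from $J$ by enlarging each class to at most $2/c$ vertices, adding edges inside the enlarged classes, and adding one more edge. So there are $O(1)^s$ choices for $J^+$. By Proposition~\ref{prop:count}(2), each has $O(1)^sn^{y-\theta}$ embeddings into $F$.
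\end{proof}

\medskip
Our last lemma replaces Lemma~\ref{lem:dec} when $\beta$ is close to $k-1$. It does not use \eqref{eq:hier}.

\begin{lemma}\label{lem:forest}
Let $1/n\ll\xi\ll1/b\ll\eps\ll1/k,1/\Delta$ and suppose that $\beta\ge k-1-\xi$. Then there are a partition of $V(F)$ into \emph{blocks} $B_1,B_2,\dots$ of size at most $b$ and a set $M$ of at most $\eps n$ edges, with the following properties.
\begin{enumerate}
\item Every edge outside $M$ lies in a block. Every nonempty subset $U$ of a block satisfies $|U|-(k-1)e(U)\ge1$.
\item Every edge of $M$ has $k-1$ vertices in one block, which it \emph{enters}, and one vertex, its \emph{root}, in an earlier block. At most two edges enter any block. If two do, then either they are disjoint inside the block, or $k\ge3$ and they share their root and exactly one other vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We dismantle $F$, each time removing a set of vertices, called a \emph{piece}, together with the edges that meet it. Whenever possible we remove an isolated vertex, or $k-1$ vertices of degree one that lie in a common edge. In the latter case the edge is called \emph{pendant}, and its remaining vertex is its root.

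Suppose that neither step is possible, and that $v>0$ vertices and $m$ edges remain. Consider the incidence graph between these edges and the vertices of degree at least two. It has minimum degree at least two, and its size exceeds its order by $(k-1)m-v$. This is at most $\xi m$, since $\rho\ge0$. Call a maximal connected set of nodes of degree two a \emph{thread}, and let $\ell=10\Delta/\eps$. If no component of the incidence graph is a cycle, then there are at most $2\xi m$ nodes of larger degree and at most $3\xi m$ threads. So in any case some thread is a cycle or contains at least $\ell$ edges of $F$.

Take three consecutive edges $e_1,e_2,e_3$ of this thread. The root of $e_1$ is its unique vertex of degree at least two outside $e_2$, and similarly for $e_3$. The two roots may coincide. Remove all other vertices of $e_1\cup e_2\cup e_3$, and put $e_1$ and $e_3$ into $M$. If the thread is a cycle with only two edges, which requires $k\ge3$, then instead let one of their two common vertices be the root of both, remove their other vertices, and put both into $M$.

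The rest of the thread is removed as pendant edges before another thread is used. So at most $\Delta n/\ell$ of the threads used have $\ell$ or more edges. The others are vertex-disjoint cycles whose vertex sets have size at most $k\ell$ and $\rho\le\xi\ell$. By \eqref{eq:few} there are $o(n)$ of them. So far, then, $|M|\le\eps n/2$.

List the pieces in the reverse of their order of removal. If a piece came from a pendant edge, let its parent be the earlier piece that contains the root. This defines a rooted forest in which each piece has at most $3k$ vertices and at most $3k\Delta$ children. As long as possible, take a lowest piece that has a parent and at least $2/\eps$ descendants, detach it from its parent, and add its pendant edge to $M$. This adds at most $\eps n/2$ edges, and all resulting trees have bounded size. The blocks are the unions of the pieces in these trees, ordered by their top pieces. Only the top piece of a block can be entered by edges of $M$, so (2) holds. A top piece contains at most one edge, and the rest of its block is added by pendant edges, so (1) holds.
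\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $\alpha\le1$ and that $F$ has an edge. Write $V=V(H)$. Let $q=\max\{\pE(F),n^{1-k}\}$ under (a), and $q=\max\{\pE(F),n^{1-k+\alpha/2}\}$ under (b). In both cases $p\ge Cq$ for large $n$. Write $q=n^{-\beta}$. By Proposition~\ref{prop:count}(3), $\beta$ lies in $[1/(2\Delta),k-1]$ under (a) and in $[1/(2\Delta),k-1-\alpha/2]$ under (b).

For each $\beta_0$ in the relevant interval, we find $\xi>0$ and $C$ such that the conclusion holds, with failure probability uniformly $o(1)$, whenever $|\beta-\beta_0|\le\xi$. The theorem then follows by compactness. In each of the two cases below we expose independent random $k$-graphs $G_1$ and $G_2$ on $V$ with edge probabilities $O(q)$. For large $C$ we may assume that $G_1\cup G_2\subseteq\G(n,p)$.

\subsection*{Case 1: $\beta_0<k-1$}
Here we use only that $e_H\ge\alpha n^k/k$. Choose $\gamma\ll\alpha,1/k,1/\Delta$, and choose the constants in \eqref{eq:hier} with $\eta\ll\gamma$. Take the parts, $X$, $M$ and $F^*$ from Lemma~\ref{lem:dec}.

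\medskip
\noindent\textit{Step 1. Shave $H$ and set aside a reservoir.}
Let $H'\subseteq H$ be given by Lemma~\ref{lem:shave}. Choosing each vertex with probability $\zeta/3$ and applying Chernoff's inequality, we find $R\subseteq V$ with $|R|\le\zeta n/2$ such that every $S\in\partial H'$ with $|S|<k$ satisfies
\begin{equation}\label{eq:res}
|\{v\in R\setminus S:S\cup\{v\}\in\partial H'\}|\ge\gamma\zeta n/4 .
\end{equation}

\medskip
\noindent\textit{Step 2. Expose the edges for the parts.}
A \emph{task} consists of
\begin{itemize}
\item a part $P$ outside $X$;
\item a set $W\subseteq V$ with $|W\cap R|\le2k\eps n$ and $|V\setminus(W\cup R)|\ge\zeta n/4$;
\item for each $e\in M$ that meets $P$, a set $S_e\in\partial H'$ with $S_e\subseteq W$ and $|S_e|\le|e\setminus P|$.
\end{itemize}
A \emph{solution} is an injection $f:P\to V\setminus W$ that maps $P\cap V(M)$ into $R$, maps the rest of $P$ outside $R$, and satisfies $S_e\cup f(e\cap P)\in\partial H'$ for all these $e$. The edges $e$ are pairwise disjoint by Lemma~\ref{lem:dec}(1). Choosing the images one at a time with the help of \eqref{eq:res}, we see that every task has at least $(\gamma\zeta n/8)^{|P|}$ solutions. There are at most $3^n$ tasks.

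If some part contains an edge, let $G_1=\G(n,C_1n^{-\beta_0})$ for a large constant $C_1$. Its edge probability is $O(q)$ by Lemma~\ref{lem:dec}(2). A \emph{tile} is the vertex set of a copy of some $F[P]$ in $G_1$. By Lemma~\ref{lem:janson} and Lemma~\ref{lem:dec}(2), a.a.s.\ every task has a solution that embeds $F[P]$ into $G_1$, and there are $O(n)$ tiles. If no part contains an edge, then all parts are single vertices, and both statements hold with $G_1$ empty.

Fix such a $G_1$. There is a set $W_0$ of at most $\eps n$ vertices outside which every vertex lies in $O(1)$ tiles. Let $\Gamma$ be the graph on $V$ that joins two vertices of $V\setminus W_0$ if they lie in a common tile. Its maximum degree is bounded by a constant.

\medskip
\noindent\textit{Step 3. Build a random bijection $\phi:V(F)\to V$.}
First embed $M$ into $H'$ along the good sequences of Lemma~\ref{lem:drc}, choosing each term uniformly among the permitted vertices that are unused and outside $R$. There are always at least $\gamma n/2$ choices. Keep the images of $V(M)\cap X$, and release the images of $V(M)\setminus X$. Now, for each $e\in M$, the image $S_e$ of the embedded vertices of $e$ belongs to $\partial H'$. We shall maintain this property.

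Next treat the parts $P$ outside $X$ one at a time. At every moment at most $k\eps n$ vertices of $R$ are used. At least $\zeta n$ vertices of $V$ are unused, because $X\setminus V(M)$ has not been embedded. We thus obtain a task from $P$ and the current sets $S_e$ if $W$ consists of the used vertices, $W_0$, and any $\eps n$ further vertices. So we can greedily list $c\eps n/2$ solutions that embed $F[P]$ into $G_1$ and have pairwise disjoint images. Let $\phi$ on $P$ be a uniformly random member of this list.

Finally, map $X\setminus V(M)$ onto the unused vertices by a uniformly random bijection.

Every outcome $\phi$ embeds $F-F^*$ into $H\cup G_1$ and maps each part onto a clique of $\Gamma$. In the first two stages, given the past, a vertex receives any specified image with probability at most $K/n$. In the last stage, $i$ specified vertices receive specified images with probability at most $(\eu/(\zeta n))^i$. Hence, for vertices $x_1,\dots,x_j$ in distinct parts and any $v_1,\dots,v_j\in V$,
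\begin{equation}\label{eq:spread}
\PP\big(\phi(x_i)=v_i\text{ for all }i\big)\le(K/n)^j .
\end{equation}

\medskip
\noindent\textit{Step 4. Find the remaining edges.}
Let $\Phi=\phi(F^*)$, and let $S\subseteq\binom Vk$ be nonempty. If $S\subseteq\Phi$, then the restriction $\psi$ of $\phi^{-1}$ to $V(S)$ embeds $S$ into $F^*$, and the parts induce a partition of $V(S)$ into cliques of $\Gamma$. There are at most $(\Delta(\Gamma)+1)^{k|S|}$ such partitions. Fix one, with $j\le k|S|$ classes. After the classes are contracted, $S$ has at least $\comp(S)$ components. Applying Lemma~\ref{lem:dec}(3) to each of them, we find that there are at most $(Kq)^{|S|}n^{j-\theta\comp(S)}$ possibilities for $\psi$. By \eqref{eq:spread}, each occurs with probability at most $(K/n)^j$. So, for a constant $K'$,
\[
\PP(S\subseteq\Phi)\le(K'q)^{|S|}n^{-\theta\comp(S)} .
\]
By Lemma~\ref{lem:frag}, for a large constant $C_2$, the $k$-graph $G_2=\G(n,C_2q)$ a.a.s.\ contains $\phi(F^*)$ for some outcome $\phi$. This $\phi$ embeds $F$ into $H\cup G_1\cup G_2$.

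\subsection*{Case 2: $\beta_0=k-1$}
This case occurs only under (a), so $\delta_1(H)\ge\alpha n^{k-1}$. Let
\[
1/n\ll1/C_1\ll\xi\ll1/b\ll\eps\ll\zeta\ll\eta\ll\gamma\ll\alpha,1/k,1/\Delta,
\]
and let $G_1$ and $G_2$ have edge probability $C_1n^{1-k}\le C_1q$. As in~\cite{HZ}, our absorbers consist of random edges and take in a new vertex through edges of $H$. We obtain them by the symmetry and switching argument of~\cite{BMPP}.

\medskip
\noindent\textit{Step 1. Prepare $F$ and $H$.}
Take the blocks and $M$ from Lemma~\ref{lem:forest}. The blocks in the shortest initial segment that covers at least $\eta n$ vertices are \emph{early}, and the others are \emph{late}. Choose a set $Z$ of $\zeta n$ vertices in early blocks and a set $Y$ of $\eta n$ vertices in late blocks, so that all these vertices have distance at least $3$ from each other and from $V(M)$. By Lemma~\ref{lem:forest}(1), the link of each such vertex consists of disjoint $(k-1)$-sets inside its own block.

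Call a sequence of disjoint $(k-1)$-subsets of $V$ \emph{rich} if there are at least $\gamma n$ vertices $v$ such that all its terms lie in $N_H(v)$. For $j\le\Delta$, each $N_H(v)$ contains at least $(\alpha n^{k-1}/2)^j$ sequences of $j$ disjoint sets. By double counting, at least $\gamma n^{j(k-1)}$ sequences of length $j$ are rich.

Choosing each vertex with probability $\zeta/3$ and applying McDiarmid's inequality, we find $R\subseteq V$ with $\zeta n/4\le|R|\le\zeta n/2$ that contains at least $\zeta^kn^{k-1}$ edges of every link $N_H(v)$.

\medskip
\noindent\textit{Step 2. Embed $F-Z$.}
We define $\phi$ on $B_1\setminus Z,B_2\setminus Z,\dots$ in turn. An injection from $B_i\setminus Z$ to the unused vertices is \emph{admissible} if
\begin{itemize}
\item it maps the vertices of $V(M)$ into $R$ and all other vertices outside $R$;
\item it completes the edges that enter $B_i$ to edges of $H$;
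\item it maps the link of each $z\in Z\cap B_i$ to a rich sequence.
\end{itemize}
We claim that a constant proportion of all injections is admissible. At most $k\eps n$ vertices of $R$ are ever used, so every link in $H$ has at least $\zeta^kn^{k-1}/2$ edges in the unused part of $R$. For $k\ge3$, by convexity, $\Omega(n^{2k-3})$ pairs of these edges share exactly one vertex. This takes care of the entering edges in all cases of Lemma~\ref{lem:forest}(2). The third condition concerns only early blocks. While these are embedded, at most $2\eta n$ vertices are used or lie in $R$, and at least half of the rich sequences of each length avoid them. Finally, at least $\zeta n/2$ vertices outside $R$ are always unused. The entering edges and the links in question involve disjoint sets of vertices, so the claim follows.

The family of admissible injections is determined by $i$, the set of used vertices, and the images of at most two roots. So at most $3^n$ families can occur. By Lemma~\ref{lem:janson}(1), a.a.s.\ we can always choose an admissible injection that embeds $F[B_i\setminus Z]$ into $G_1$ if $B_i$ is early, and into $G_2$ if $B_i$ is late. We make the early choices without looking at $G_2$.

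\medskip
\noindent\textit{Step 3. Create absorbers.}
Let $V'$ be the set of vertices outside $R$ that are not used by the early blocks. Let $\pi$ be a uniformly random permutation of $V'$, extended by the identity to $V$, and put $\phi'=\pi\circ\phi$. The pair $(G_1,\pi(G_2))$ has the same distribution as $(G_1,G_2)$, so it is enough to find $F$ in $H\cup G_1\cup\pi(G_2)$. Since $\pi$ fixes the images of the early blocks and of $V(M)$, the map $\phi'$ embeds $F-Z$ into this $k$-graph.

For $w\in V$ and $z\in Z$, call $y\in Y$ a \emph{$(w,z)$-absorber} if
\[
\phi'(N_F(y))\subseteq N_H(w)\qquad\text{and}\qquad\phi'(N_F(z))\subseteq N_H(\phi'(y)).
\]
Given $\phi$, reveal $\phi'$ on $y$ and its neighbours, for each $y\in Y$ in turn. At every stage the new images are uniformly distributed over all but at most $(k\Delta+2)\eta n$ vertices of $V$. As the image of $N_F(z)$ is rich, $y$ is a $(w,z)$-absorber with conditional probability at least $(\gamma/2)(\alpha/2)^\Delta\ge\gamma^2$. By Chernoff's inequality and the union bound, a.a.s.\ every pair $(w,z)$ has at least $\gamma^2\eta n/2\ge\zeta n$ absorbers.

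\medskip
\noindent\textit{Step 4. Absorb the remaining vertices.}
Pair the $\zeta n$ vertices $w$ outside the image of $\phi'$ arbitrarily with the vertices $z\in Z$, and greedily choose a different absorber $y$ for each pair. Map $z$ to $\phi'(y)$, and change the image of $y$ to $w$. No edge of $F$ contains two vertices of $Y\cup Z$, so every edge affected by these changes is mapped to an edge of $H$. The result is an embedding of $F$, and the proof of Theorem~\ref{main} is complete. \qed

\end{document}
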